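# Special Ricci–Hessian equations from products of surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Derdzinski and Piccione classified the functions $\alpha$ that occur in non-transnormal special Ricci–Hessian equations on Kähler surfaces. They used the Cartan–Kähler theorem to show that all five resulting types are realized. We realize all five explicitly on products of two surfaces of revolution, where the equation becomes a sum-to-product formula. We also give a short proof of the classification. As a supplement, we answer their question whether the types $2\tanh\tau$, $2\coth\tau$ and $2\cot\tau$ occur on compact surfaces: all three do.

## 1. Statements

Manifolds are connected. Let $(M,g,J)$ be a Kähler manifold of real dimension $n\ge4$, with Ricci tensor $r$, scalar curvature $s$, Kähler form $\omega$ and Ricci form $\rho$. A *special Ricci–Hessian equation* [Mas, DP] is an equation

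$$\alpha\nabla d\tau+r=\sigma g, \tag{1}$$

where $\tau,\sigma$ are smooth functions on $M$, $\alpha$ is a smooth function of $\tau$, and $\alpha\nabla d\tau\neq0$ on a dense set. We write

$$v=\nabla\tau,\qquad Q=g(v,v),\qquad Y=\Delta\tau=\operatorname{div}v.$$

An *affine modification* replaces $\tau$ by $p+\tau/c$ and $\alpha$ by $c\alpha$, for constants $p$ and $c\ne0$. It preserves (1).

The main result of Derdzinski and Piccione consists of the following two theorems. We use the numbering of the arXiv version of [DP].

**Theorem 1 (classification; [DP, Theorem D]).** *Suppose that a special Ricci–Hessian equation holds with $n=4$, and that $dQ\wedge d\tau\ne0$ throughout a connected open set $U$. Then the following hold on $U$.*

*(a) One has $\alpha''+\alpha\alpha'=0$, that is, $2\alpha'+\alpha^2=4\varepsilon$ with $\varepsilon$ constant. Up to an affine modification, $(\alpha,\varepsilon)$ is one of*

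$$(2,1),\quad(2/\tau,0),\quad(2\tanh\tau,1),\quad(2\coth\tau,1),\quad(2\cot\tau,-1).$$

*(b) Put $\psi=(\tau-2/\alpha)/(4\varepsilon)$ if $\varepsilon\ne0$, and $\psi=2/(3\alpha^3)$ if $\varepsilon=0$. Then*

$$\theta=\tfrac12(\alpha s+4\varepsilon Y)\qquad\text{and}\qquad\kappa=\theta\psi+Y/\alpha-Q$$

*are constant, the second being defined where $\alpha\neq0$.*

*(c) Put $F_0=(2-\tau\alpha)/(4\varepsilon)$ if $\varepsilon\ne0$, and $F_0=-2/(3\alpha^2)$ if $\varepsilon=0$. Then $F=\kappa\alpha+\theta F_0$ satisfies*

$$Y-\alpha Q=F,\qquad2\sigma=-(\alpha'Q+F'),\qquad\Delta\alpha=\alpha'F=-F''.$$

**Theorem 2 (realization; [DP, Theorem E]).**

*(a) Each of the five types is realized by a special Ricci–Hessian equation on a real-analytic Kähler surface such that $dQ\wedge d\tau\ne0$ somewhere and $Jv$ lies in a two-dimensional abelian Lie algebra of Killing fields.*

*(b) For $(2,1)$ and $(2/\tau,0)$, one can take the two-point blow-up of $\mathbb{CP}^2$ with, respectively, the Wang–Zhu soliton and the Chen–LeBrun–Weber Kähler metric.*

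**Previous work.** The only earlier proof I know is that of [DP]. Its main difficulty is Theorem 2(a), which takes up most of Sections 4–11 there. A fourth-order problem for a Kähler potential is converted to six quasilinear first-order equations, and then to an exterior differential system. A unique-extension property for integral lines is proved, and the Cartan–Kähler theorem is applied. The resulting metrics are not explicit.

**What is new.**

- Theorem 2(a) is proved by a five-row table (§2). No existence theorem for differential equations is used. Products of surfaces are known examples for the two classical types, solitons and conformally Einstein metrics (for the latter see [KR]). The new observation is that they give the other three types too.
- Theorem 1 is deduced from the linear equation $F''+\alpha'F=0$, with $\theta,\kappa$ as its integration constants (§3). The starting identities are the same as in [DP].
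- For Theorem 2(b), counting the vertices of a pentagon replaces the classification theorem [D] used in [DP] (§4). The existence of the two metrics named in the statement is quoted, as it is in [DP].

No result of [DP] is used. I do not reprove their auxiliary Theorem 6.1 on the general analytic Cauchy problem, which is no longer needed.

The proof of Theorems 1 and 2 ends with §4. Section 5 proves the following supplement, which answers the question raised in [DP] after Theorem E.

**Theorem 3.** *In Theorem 2(a), the surface can be chosen compact for all five types. For $2\tanh\tau$ and $2\cot\tau$ there are explicit examples on $S^2\times S^2$.*

## 2. Proof of Theorem 2(a)

For a positive function $A(x)$, the surface metric $g_A=dx^2/A+A\,d\phi_1^2$ satisfies

$$\nabla dx=\tfrac12A'g_A,\qquad r=-\tfrac12A''g_A,\qquad J\nabla x=\partial_{\phi_1}.$$

Indeed, $g_A=d\ell^2+f^2d\phi_1^2$ with $f=\sqrt A=dx/d\ell$. Both eigenvalues of $\nabla dx$ equal $f_\ell=A'/2$, and the Gaussian curvature is $-f_{\ell\ell}/f=-A''/2$.

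Take the Kähler product of two such surfaces:

$$g=g_A+g_B=\frac{dx^2}{A(x)}+A(x)\,d\phi_1^2+\frac{dy^2}{B(y)}+B(y)\,d\phi_2^2,\qquad\tau=x+y. \tag{2}$$

Then $Jv=\partial_{\phi_1}+\partial_{\phi_2}$ lies in the abelian algebra spanned by the Killing fields $\partial_{\phi_1},\partial_{\phi_2}$. Put $D=A'(x)-B'(y)$. Since $Q=A+B$, we have

$$dQ\wedge d\tau=D\,dx\wedge dy.$$

Moreover,

$$\alpha\nabla d\tau+r=\tfrac12(\alpha A'-A'')\,g_A+\tfrac12(\alpha B'-B'')\,g_B.$$

So (1) holds exactly when these two coefficients agree, that is, when

$$(\partial_x+\partial_y)D=\alpha D. \tag{3}$$

If $D$ is $w(x+y)$ times a function of $x-y$, then (3) holds with $\alpha=2w'/w$. Now take $A=a+P(x)$ and $B=b+P(y)$, with $a,b$ constant and $P$ as follows.

| $P(x)$ | $D=P'(x)-P'(y)$ | $\alpha$ |
|---|---|---|
| $e^{2x}$ | $4e^{x+y}\sinh(x-y)$ | $2$ |
| $x^3$ | $3(x+y)(x-y)$ | $2/\tau$ |
| $-\cosh2x$ | $-4\cosh(x+y)\sinh(x-y)$ | $2\tanh\tau$ |
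| $\sinh2x$ | $4\sinh(x+y)\sinh(x-y)$ | $2\coth\tau$ |
| $\sin2x$ | $-4\sin(x+y)\sin(x-y)$ | $2\cot\tau$ |

Choose a point where $D\ne0$, and choose $a,b$ so that $A,B>0$ there. Near this point, $g$ is a real-analytic Kähler metric satisfying (1), and $dQ\wedge d\tau\ne0$. The equation is special, because $\nabla d\tau$ has the distinct eigenvalues $A'/2$ and $B'/2$, and the zeros of $\tau\mapsto\alpha(\tau)$ are isolated. ∎

## 3. Proof of Theorem 1

The tensors $r$ and $g$ are $J$-invariant, and $\alpha\neq0$ on a dense set. Hence $\nabla d\tau$ is $J$-invariant; equivalently, $v$ is real-holomorphic. For any function with $J$-invariant Hessian one has the standard identities

$$2\nabla d\tau(v,\cdot)=dQ,\qquad2r(v,\cdot)=-dY,\qquad2\operatorname{div}\nabla d\tau=dY,\qquad2\operatorname{div}r=ds. \tag{4}$$

The second is the usual formula for a holomorphic gradient [C]. The third follows from it and Bochner's formula $\operatorname{div}\nabla d\tau=r(v,\cdot)+dY$. The fourth is the contracted Bianchi identity.

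Contract (1) with $v$. Separately, take the divergence of (1) and substitute its trace $s=n\sigma-\alpha Y$. The results are

$$\alpha\,dQ-dY=2\sigma\,d\tau,\qquad\alpha'dQ+(n-2)\,d\sigma=\alpha'Y\,d\tau. \tag{5}$$

Let $n=4$, and *define* $F=Y-\alpha Q$ and $G=-2\sigma-\alpha'Q$. Then (5) reads

$$dF=G\,d\tau,\qquad dG=-\big[\alpha'F+(\alpha''+\alpha\alpha')Q\big]\,d\tau.$$

Thus, locally on $U$, $F$ is a function of $\tau$, $G=F'$, and

$$F''+\alpha'F+(\alpha''+\alpha\alpha')Q=0.$$

Since $Q$ and $\tau$ are functionally independent,

$$\alpha''+\alpha'\alpha=0,\qquad F''+\alpha'F=0. \tag{6}$$

**Part (a).** By (6), $2\alpha'+\alpha^2=4\varepsilon$ is constant on the interval $\tau(U)$. Writing $\alpha=2w'/w$ with $w>0$ turns this into $w''=\varepsilon w$. The function $w$ is nonconstant because $\alpha\not\equiv0$. Up to a constant factor and an affine change of $\tau$, it is therefore $e^\tau$, $\tau$, $\cosh\tau$, $\sinh\tau$ or $\sin\tau$.

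**Parts (b) and (c).** By (6), both $\alpha$ and $F$ solve the linear equation $z''+\alpha'z=0$. So does $F_0$, with Wronskian $\alpha'F_0-\alpha F_0'=1$:

- If $\varepsilon\ne0$, then $(2-\tau\alpha)''=-\alpha'(2-\tau\alpha)$ and $\alpha'(2-\tau\alpha)-\alpha(2-\tau\alpha)'=4\varepsilon$.
- If $\varepsilon=0$, then $\alpha$ has no zeros, $\alpha'=-\alpha^2/2$, $F_0'=-2/(3\alpha)$ and $F_0''=-1/3$.

Hence $F=\kappa\alpha+\theta F_0$ with unique locally constant coefficients. They are constant because $U$ is connected. They are the quantities in (b), since

$$\alpha s+4\varepsilon Y=4\alpha\sigma+2\alpha'Y=2(\alpha'F-\alpha F')=2\theta$$

and, as $F_0=-\alpha\psi$,

$$Y/\alpha-Q=F/\alpha=\kappa-\theta\psi.$$

The first two formulas in (c) are the definitions of $F$ and $G=F'$. Finally, (6) gives $\Delta\alpha=\alpha''Q+\alpha'Y=\alpha'F=-F''$. ∎

The next two remarks are not needed for Theorems 1 and 2. They recover two further conclusions of [DP].

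**Remark 1 (the remaining cases; [DP, Theorem B]).** *Suppose that $\alpha'\neq0$ and $d\tau\neq0$ on an open set. If $n>4$, or $d\sigma\wedge d\tau=0$, or $dQ\wedge d\tau=0$, then $\tau$ is a special Kähler–Ricci potential there. That is, $v$ is real-holomorphic and every nonzero $Z\perp v,Jv$ is an eigenvector of both $\nabla d\tau$ and $r$.*

To prove this, apply $d$ to the first equation in (5) and wedge the second with $d\tau$:

$$(\alpha'dQ+2\,d\sigma)\wedge d\tau=0=(\alpha'dQ+(n-2)\,d\sigma)\wedge d\tau.$$

In each of the three cases it follows that $d\sigma=\sigma'd\tau$ for some function $\sigma'$. Applying $d$ to $\alpha\,i\partial\bar\partial\tau+\rho=\sigma\omega$ gives $d\tau\wedge\zeta=0$, where $\zeta=\alpha'i\partial\bar\partial\tau-\sigma'\omega$. So $\zeta$ restricts to zero on $v^\perp$. Also $\zeta(Z,v)=\zeta(JZ,Jv)=0$, and hence $\zeta(Z,\cdot)=0$. Thus $Z$ is an eigenvector of $\nabla d\tau$, and by (1) of $r$.

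**Remark 2 (all constants occur).** *For each type, the products (2) realize every pair $(\theta,\kappa)$ near every value $\tau_0$ in the domain of $\alpha$.*

Equation (3) and the function $F=A'+B'-\alpha(A+B)$ are linear in $(A,B)$. The solution $(1,0)$ of (3) gives $F=-\alpha$. For $\varepsilon\neq0$, the solutions $(x,y)$ and $(P(x),P(y))$ give $F=4\varepsilon F_0$ and $F=0$. For $\varepsilon=0$, the solutions $(x^3,y^3)$ and $(x^2,-y^2)$ give $F=-6F_0$ and $F=0$.

So any $F=\kappa\alpha+\theta F_0$ is attained. Fix a point with $x+y=\tau_0$ and $x-y$ small and nonzero. Adding a large multiple, of suitable sign, of the listed solution with $F=0$ makes $A+B>0$ and $D\ne0$ there. Adding a constant pair $(c,-c)$ then makes $A,B>0$.

## 4. Proof of Theorem 2(b)

Let $X$ be the two-point blow-up of $\mathbb{CP}^2$, and let $T$ be its standard 2-torus, with Lie algebra $\mathfrak t$. The two metrics in the statement are supplied by the following theorems.

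- **Wang–Zhu [WZ].** $X$ has a $T$-invariant Kähler metric and a $T$-invariant function $\tau$ with $2\nabla d\tau+r=g$.
- **Chen–LeBrun–Weber [CLW].** $X$ has a $T$-invariant Kähler metric with $s>0$ for which $s^{-2}g$ is Einstein.

In the first case, (1) holds with $\alpha=2$ and $\sigma=1$. In the second, the conformal change formula for the Ricci tensor gives (1) with $\tau=s$, $\alpha=2/\tau$ and $4\sigma=\tau+2Y/\tau$. The following lemma therefore finishes the proof.

**Lemma.** *Let a smooth $T$-invariant Kähler metric $g$ and a smooth $T$-invariant function $\tau$ on $X$ satisfy (1). Assume that $\alpha$ is a nowhere zero analytic function of $\tau$, and that $\sigma$ is an analytic function of $(\tau,Y)$. Then $g$ and $\tau$ are real-analytic, $Jv\in\mathfrak t$, the form $dQ\wedge d\tau$ is nonzero on a dense set, and (1) is special.*

*Proof.* As in §3, $v$ is real-holomorphic, hence analytic in holomorphic coordinates. In those coordinates, $r_{j\bar k}$ equals $-g^{p\bar q}\partial_p\partial_{\bar q}g_{j\bar k}$ plus first-order terms. Regard $v$ as given. Then

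$$r=\sigma(\tau,\operatorname{div}v)\,g-\tfrac12\alpha(\tau)\,\mathcal L_vg,\qquad\Delta\tau=\operatorname{div}v$$

is an analytic system for $(g_{j\bar k},\tau)$ whose principal part is, up to constant factors, the Laplacian on each unknown. Smooth solutions of analytic elliptic systems are analytic [Mo].

On the open orbit $(\mathbb C^*)^2$, a $T$-invariant holomorphic vector field has constant coefficients in the frame $z_j\partial/\partial z_j$. Also, $v$ is orthogonal to the $T$-orbits, which are Lagrangian. Hence $Jv\in\mathfrak t$. We have $v\not\equiv0$, since $X$ has no Kähler–Einstein metric [Mat].

Thus $\tau$ is a nonconstant affine function on the moment polygon $X/T$, a convex pentagon. The function $Q$ is continuous on the pentagon, positive in its interior, and zero at its vertices.

Suppose that $dQ\wedge d\tau\equiv0$. Then $Q$ is a positive constant on each level segment of $\tau$ that meets the interior, so no such segment ends at a vertex. Every vertex is therefore a maximum or minimum point of $\tau$. But at most two vertices are maxima and at most two are minima, a contradiction.

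By analyticity, $dQ\wedge d\tau\ne0$ on a dense set. On that set $\nabla d\tau\ne0$, by the first identity in (4). ∎

This completes the proof of Theorems 1 and 2.

## 5. Supplement: proof of Theorem 3

Theorem 2(b) covers the types $2$ and $2/\tau$.

### The types $2\tanh\tau$ and $2\cot\tau$

In the third and fifth rows of the table, take $B(y)=A(y)$ and, respectively,

$$A=2-\cosh2x\ \text{ on }\{\cosh 2x\le2\},\qquad A=\sin2x-\tfrac12\ \text{ on }[\pi/12,\,5\pi/12].$$

In each case $A$ is positive inside the interval and vanishes at its ends, with opposite slopes $\pm m\ne0$. Give $\phi_1$ the period $4\pi/|m|$.

Measure arc length $\ell$ from either end. Then $x_{\ell\ell}=A'(x)/2$ and $x_\ell(0)=0$. So $x$ is even and analytic in $\ell$, and $x_\ell$ is odd and analytic with slope $\pm m/2$ at $0$. Consequently $g_A=d\ell^2+x_\ell^2\,d\phi_1^2$ and $x$ extend analytically to $S^2$.

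Thus (2) defines an analytic Kähler metric on $S^2\times S^2$. In the second case $\tau\in[\pi/6,5\pi/6]$, so $\cot\tau$ has no pole. Equation (1) holds everywhere by continuity, and $D\ne0$ wherever $x\ne y$. All the conditions of Theorem 2(a) follow as in §2.

### The type $2\coth\tau$

We carry out a deformation suggested in [DP, §12]. The method combines an implicit function argument in the style of [LS] with the treatment of the Bach tensor in [CLW]. Put

$$\alpha_t(\tau)=2\,\frac{e^\tau-te^{-\tau}}{e^\tau+te^{-\tau}}.$$

Then $2\alpha_t'+\alpha_t^2=4$ and $\alpha_0=2$. For $t<0$ we have $\alpha_t=2\coth(\tau-\frac12\log|t|)$. On any bounded interval, $\alpha_t$ is analytic and positive when $|t|$ is small.

**Set-up.** Let $(g_0,\tau_0)$ be the Wang–Zhu soliton on $X$, with $v_0=\nabla^{g_0}\tau_0$. We use three spaces.

- $H$ is the space of $g_0$-harmonic primitive real $(1,1)$-forms. These are $T$-invariant, and $H^2(X,\mathbb R)=\mathbb R[\omega_0]\oplus H$.
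- $\mathfrak a$ is the space of affine functions of the moment map of $\omega_0$.
- $C_T^{k,\gamma}$ is the Hölder space of real $T$-invariant functions, with $0<\gamma<1$ fixed.

For small $(h,u,\mu)\in H\times C_T^{4,\gamma}\times\mathfrak a$, set

$$\omega=\omega_0+h+i\partial\bar\partial u,\qquad v=\nabla^{g_0}(\tau_0+\mu),\qquad\tau=\tau_0+\mu+\tfrac12v(u)+\tau_{h,v}.$$

Here $\tau_{h,v}$ is the function of $g_0$-mean zero with $d\tau_{h,v}=-\iota_{Jv}h$. It exists because $h$ is closed and invariant, and $b_1(X)=0$. We have $d\tau=-\iota_{Jv}\omega$, so the real-holomorphic field $v$ is the gradient of $\tau$ for the new metric $g$.

For this metric and $\alpha=\alpha_t(\tau)$, put

$$\Theta=\alpha s+4Y,\qquad E=\nabla d\tau+\frac r\alpha-\frac14\Big(Y+\frac s\alpha\Big)g,\qquad\beta=E(J\cdot,\cdot).$$

Equation (1) is equivalent to $E=0$. Near the origin, define the smooth map

$$\Phi(t,h,u,\mu)=\Big(\Theta\bmod\mathbb R,\ \ k\mapsto\int_X\beta\wedge k\Big)\in(C_T^{0,\gamma}/\mathbb R)\times H^*.$$

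It vanishes at the origin.

**Step 1: zeros of $\Phi$ are smooth solutions of (1).** Suppose $\Phi=0$, so that $\Theta$ is constant. If $u\in C^{j,\gamma}$ with $j\ge4$, then locally

$$-\Delta\log\det(g_{p\bar q})=s=(\Theta-4\operatorname{div}v)/\alpha\in C^{j-3,\gamma}.$$

Schauder theory gives $\log\det(g_{p\bar q})\in C^{j-1,\gamma}$, and then $u\in C^{j+1,\gamma}$. Hence $u$ is smooth. By (4),

$$\operatorname{div}E=\frac{dY}2+\frac{ds}{2\alpha}+\frac{\alpha'dY}{2\alpha^2}-\frac14\,d\Big(Y+\frac s\alpha\Big)=\frac{d\Theta}{4\alpha^2}=0.$$

So $\beta$ is coclosed. It is a primitive $(1,1)$-form, hence anti-self-dual, and so it is also closed. Its class has zero cup product with $[\omega]$ and with $H$, which together span $H^2(X,\mathbb R)$. Thus $\beta$ is exact, and $\|\beta\|_{L^2}^2=-\int\beta\wedge\beta=0$.

**Step 2: the differential of $\Phi$ in $(h,u,\mu)$ at the origin is onto.** At $t=0$, put $\chi=\rho+2i\partial\bar\partial\tau-\omega$. Then $\beta$ is the primitive part of $\chi/2$, and $\Theta=8+2\operatorname{tr}\chi$, where the trace is normalized by $\operatorname{tr}i\partial\bar\partial f=\Delta f$.

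The form $\chi$ vanishes at the origin. Since $h$ is primitive, the variation of $\rho$ is $-\frac12i\partial\bar\partial\Delta u$. So the variation of $\chi$ is $-h+i\partial\bar\partial f$, where, with operators taken for $g_0$,

$$f=2\mu+2\tau_{h,v_0}-\tfrac12Lu,\qquad Lu=\Delta u-2v_0(u)+2u.$$

The differential of $\Phi$ is therefore

$$(h,u,\mu)\longmapsto\Big(2\Delta f\bmod\mathbb R,\ \ k\mapsto-\tfrac12\int_Xh\wedge k\Big). \tag{7}$$

The intersection form is negative definite on $H$, so the choice of $h$ prescribes the second component arbitrarily.

The operator $L$ is elliptic and self-adjoint for the measure $e^{-2\tau_0}dV$. Every real $T$-invariant $u$ with $Lu=0$ has a holomorphic gradient [F, §2.4]. Indeed, the $J$-anti-invariant part $S$ of $\nabla du$ satisfies the weighted Bochner identity

$$2\operatorname{div}(e^{-2\tau_0}S)=e^{-2\tau_0}d(Lu),$$

and pairing with $\nabla u$ and integrating gives $S=0$. As in the Lemma, $J\nabla u\in\mathfrak t$, so $u\in\mathfrak a$.

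The Fredholm alternative now gives $L(C_T^{4,\gamma})+\mathfrak a=C_T^{2,\gamma}$. For fixed $h$, the function $f$ can therefore be prescribed arbitrarily. Since $\Delta:C_T^{2,\gamma}\to C_T^{0,\gamma}/\mathbb R$ is onto, so is (7).

**Conclusion.** The kernel of (7) is finite-dimensional, because $\Delta L$ is elliptic. The implicit function theorem gives a zero of $\Phi$ for every small $t$. By Step 1 it is a smooth solution of (1), with $4\sigma=\alpha Y+(\Theta-4Y)/\alpha$ and $\Theta$ constant. The Lemma supplies the remaining conditions of Theorem 2(a). Taking $t<0$ and translating $\tau$ gives the type $2\coth\tau$ on $X$. ∎
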